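\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\dot{H}^1}
\newcommand{\hr}{\dot{H}_{rad}^1}
\newcommand{\hd}{\dot{H}^{-1}}
\newcommand{\rt}{\mathbb{R}^3}
\newcommand{\bd}{\bar{\delta}}
\newcommand{\les}{\lesssim}
\newcommand{\gs}{g_s^{1/p_0}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Scattering for energy-critical INLS]{A short proof of global well-posedness and scattering for the radial focusing energy-critical inhomogeneous NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Cho, Hong, and Lee on the equation
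$$iu_t+\Delta u+g|u|^{p-1}u=0,\qquad u(0)=\vp\in\hr(\rt),$$
with $0\le g\les|x|^{-b}$, $0<b<\frac43$, and $p=5-2b$: under their conditions on $g$, solutions below the ground state are global and scatter. The proof uses no profile decomposition, long-time perturbation theory, minimal blowup solution, or induction on energy. A localized virial identity gives decay in time average, and Duhamel's formula at one well-chosen time reduces the problem to the local theory. The argument also covers $b=0$, and hence the three-dimensional radial scattering theorem of Kenig and Merle.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns radial solutions of the Cauchy problem
\begin{equation}\label{maineq}
\left\{\begin{array}{l}
iu_t+\Delta u+F(u)=0\;\;\mbox{in}\;\;\mathbb R^{1+3},\qquad F(u):=g|u|^{p-1}u,\\
u(0)=\vp\in\hr,
\end{array}\right.
\end{equation}
where $p=5-2b$ and $g\in C^1(\rt\setminus\{0\})$ is radial. The space $\h$ consists of the $f\in L^6(\rt)$ with $\|f\|_{\h}:=\|\nabla f\|_{L^2}<\infty$, and $\hr$ is its radial subspace. The associated energy is
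$$
E_g(f):=\frac12\|f\|_{\h}^2-\frac1{p+1}\int g|f|^{p+1}\,dx.
$$
With $g_i=\inf|x|^bg$ and $g_s=\sup|x|^bg$, we always assume the scaling condition
\begin{equation}\label{scaling}
0\le g_i\le g_s<\infty,\qquad |\nabla g(x)|\les|x|^{-b-1},
\end{equation}
under which the problem is energy-critical.

Global well-posedness (GWP) means that \eqref{maineq} has exactly one solution in $C(\mathbb R;\hr)$, and that on compact time intervals this solution varies continuously with $\vp$. Scattering means that $e^{-it\Delta}u(t)$ has limits in $\hr$ as $t\to\pm\infty$.

Put $p_0=\frac{p-1}2=2-b$. The threshold for scattering is expressed through the ground state
$$
Q_b(x)=\Big(1+\frac{|x|^{p_0}}{p_0+1}\Big)^{-1/p_0},\qquad \Delta Q_b+|x|^{-b}Q_b^p=0.
$$
Kenig and Merle \cite{km} proved GWP and scattering below $Q_0$ for radial data when $b=0$ and $g=1$. Cho, Hong, and Lee \cite{chl} treated $0<b<\frac43$ under the variational condition
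\begin{equation}\label{var-con}
\gs(p_0+1-g_i)\le p_0
\end{equation}
and the rigidity condition
\begin{equation}\label{rig-con}
x\cdot\nabla g(x)\ge-bg(x)\qquad(x\ne0).
\end{equation}
Cho and Lee \cite{cl} then reached $b<\frac32$. For $g=|x|^{-b}$ the radial assumption was removed in \cite{gm,gx,park2}, and the non-radial case with $b=0$ was announced recently in \cite{sz}. These works follow the concentration-compactness method, in which one constructs a minimal non-scattering solution from a profile decomposition and a stability theory, and then excludes it.

Two other methods are known for neighboring problems. For defocusing radial energy-critical equations there is the interval-counting argument of Bourgain and Tao \cite{bour,tao2}, adapted to $b>0$ in \cite{park1}. For the focusing cubic equation, Dodson and Murphy \cite{dm} combined a virial estimate with Tao's scattering criterion \cite{tao1}. Their method was carried over to the intercritical inhomogeneous equation in \cite{cam,mur,cc}, and to energy-critical equations with an added defocusing term in \cite{xz,gms}, always for data in $H^1$. We show that an argument of this second kind works for \eqref{maineq}, although the mass may be infinite and a bound in $\h$ does not by itself give global existence.

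The result is Theorem 1.1 of \cite{chl}, with $b=0$ included.

\begin{thm}\label{mainresult}
Let $0\le b<\frac43$, and assume \eqref{scaling}, \eqref{var-con}, and \eqref{rig-con} for the radial function $g$. If $\vp\in\hr$ and
\begin{equation}\label{e-cond}
E_g(\vp)<E_g(Q_b),\qquad \gs\|\vp\|_{\h}^2<\|Q_b\|_{\h}^2,
\end{equation}
then \eqref{maineq} is globally well-posed in $\hr$, and the solution belongs to $L^{10}(\mathbb R^{1+3})$ and scatters in $\hr$.
\end{thm}

Sections \ref{sec-local} and \ref{sec-vari} contain the local theory and the energy trapping, which are standard and are proved here for completeness. The proof proper has two steps. Let $T$ be the forward existence time, and let $u^*$ be the weak limit of $u(t)$ at $T$ if $T<\infty$, and $u^*=0$ otherwise.
\begin{enumerate}
\item The quantity $\||x|^{-1}(u(t)-u^*)\|_{L^2}$ tends to zero in time average (Section \ref{sec-decay}). An $L^2$ identity controls the self-similar and larger scales, and the virial identity controls the smaller ones.
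\item Consequently there is a time $t_0$ at which its backward averages are small for \emph{all} lengths at once. At radius $r$ we split the Duhamel integral at time $t_0-Kr^2$, with $K$ large. The recent part is small by the choice of $t_0$, and the earlier part by dispersion. So the local theory applies on all of $[t_0,T)$ (Section \ref{sec-scat}).
\end{enumerate}
The second step excludes finite time blowup and gives scattering simultaneously. Beyond elementary analysis, we quote only the linear dispersive and Strichartz estimates and the Hardy--Sobolev inequalities, including Lieb's sharp form. As in \cite{dm}, the resulting space-time bound depends on $\vp$ itself. Compactness methods can give a bound depending only on the energy, but that is not part of Theorem \ref{mainresult}.

Several ingredients are borrowed. The splitting of the Duhamel integral into a recent and a distant past comes from \cite{tao1,tao2,dm}. The virial weight is a truncation of the one in \cite{ot,dm}. Virial errors for $\hr$ data are controlled by an exterior Hardy integral in the blowup results of \cite{mmyzz}, following \cite{mr}. For critical wave equations it is a familiar scheme to remove the self-similar region, deduce decay in average from a virial identity, and select good times by a maximal function argument; see \cite{dkm,jk}. Our selection is the rising sun argument of Riesz \cite{riesz}. The part that we have not found in the literature is the scale-invariant criterion, Proposition \ref{criterion}, and its use with Lemma \ref{exterior} in place of concentration-compactness.

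\medskip
\noindent\textbf{Notations.}

\noindent$\bullet$ We write $L_I^qL_x^m=L^q(I;L^m(\rt))$, and $f(r)$ for the value of a radial function on $|x|=r$. The bracket $\langle f,h\rangle=\int f\bar h\,dx$ also denotes the pairing of $\hd$ with $\h$. Note that $\|f\|_{L^2}^2\le\|f\|_{\hd}\|f\|_{\h}$.

\noindent$\bullet$ Let $\kappa=\frac b{p-1}$ and define $\sigma$ by $\frac1p+\frac3\sigma=\frac12+\kappa$. The bound $b<\frac43$ gives $\kappa<1$ and $p>2$. We set
$$
\|v\|_{S(I)}=\||x|^{-\kappa}v\|_{L_I^{2p}L_x^\sigma},\qquad \|v\|_{W(I)}=\|\nabla v\|_{L_I^\infty L_x^2}+\|\nabla v\|_{L_I^2L_x^6},
$$
and $W(I)$ is the Banach space of $v\in C(I;\hr)$ with $\|v\|_{W(I)}<\infty$.

\noindent$\bullet$ $\chi:[0,\infty)\to[0,1]$ is a fixed smooth function with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$.

\noindent$\bullet$ $X\les Y$ means $X\le CY$. The constant $C$ may depend on $b$, $g$, and the $\h$ bound $A$ in force.

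\section{Local theory}\label{sec-local}

We begin with the linear estimates. A pair $(q,\rho)$ is admissible if $2\le q\le\infty$ and $\frac2q+\frac3\rho=\frac32$.

\begin{lem}[\cite{caze,kt}]\label{str}
We have $\|e^{it\Delta}f\|_{L^\infty}\les|t|^{-3/2}\|f\|_{L^1}$. If $(q,\rho)$ and $(\tilde q,\tilde\rho)$ are admissible and $t_0\in I$, then
$$
\Big\|e^{i(t-t_0)\Delta}f+i\int_{t_0}^te^{i(t-s)\Delta}h(s)\,ds\Big\|_{L_I^qL_x^\rho}\les\|f\|_{L^2}+\|h\|_{L_I^{\tilde q'}L_x^{\tilde\rho'}},
$$
and the function on the left is in $C(I;L^2)$ when the right side is finite.
\end{lem}

\begin{lem}[Hardy--Sobolev]\label{hs}
Let $1<\rho<3$, $0\le k\le1$, and $\frac3m=\frac3\rho-1+k$. Then $\||x|^{-k}f\|_{L^m}\les\|\nabla f\|_{L^\rho}$ whenever $f\in L^s(\rt)$ for some $1\le s<\infty$. For $k=1$ and $\rho=2$ the constant is $2$.
\end{lem}

The cases $k=0$ and $k=1$ are the inequalities of Sobolev and Hardy, and H\"older's inequality gives the rest. The $W(I)$ norm controls every admissible norm of the gradient, so
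\begin{equation}\label{embed}
\||x|^{-k}v\|_{L_I^qL_x^m}\les\|v\|_{W(I)}\qquad\mbox{if}\quad q>4,\quad 0\le k\le1,\quad \tfrac2q+\tfrac3m=\tfrac12+k.
\end{equation}
In particular $\|v\|_{S(I)}\les\|v\|_{W(I)}$. Fix $\theta<1$ so close to $1$ that $2p\theta>4$ and $k:=\theta^{-1}(\kappa+\frac{1-\theta}2)\le1$. Since $|x|^{-\kappa}|v|=(|x|^{1/2}|v|)^{1-\theta}(|x|^{-k}|v|)^\theta$, the case $(q,m)=(2p\theta,\sigma\theta)$ of \eqref{embed} gives
\begin{equation}\label{interp}
\|v\|_{S(I)}\les\||x|^{1/2}v\|_{L^\infty(I\times\rt)}^{1-\theta}\|v\|_{W(I)}^\theta.
\end{equation}

A function $f\in\hr$ is continuous away from the origin and obeys the radial estimates (cf.\ \cite{stra})
\begin{equation}\label{radial}
4\pi r|f(r)|^2\le\int_{|x|>r}|\nabla f|^2\,dx,\qquad r^2|f(r)|^2\les\|f\|_{L^2}\|f\|_{\h}.
\end{equation}
They follow by applying the Cauchy--Schwarz inequality to $|f(r)|\le\int_r^\infty|f'|\,ds$ and to $r^2|f(r)|^2\le2\int_r^\infty|f||f'|s^2ds$. Thus, if $f,h\in\hr$ have norms at most $A$, then
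\begin{equation}\label{point}
|x|^{-b}|f|^{p-1}\les|x|^{-2},\qquad|F(f)|\les\frac{|f|}{|x|^2}\les|x|^{-5/2},\qquad|\nabla F(f)|\les\frac{|\nabla f|}{|x|^2}+\frac{|f|}{|x|^3}.
\end{equation}
Using also the dual form of Hardy's inequality, we get
\begin{equation}\label{lip}
|F(f)-F(h)|\les|x|^{-2}|f-h|,\qquad\|F(f)-F(h)\|_{\hd}\les\||x|^{-1}(f-h)\|_{L^2}.
\end{equation}

For $u\in C(I;\hr)$ we therefore have $\Delta u+F(u)\in C(I;\hd)$. We call $u$ a solution if $u_t=i(\Delta u+F(u))$, or equivalently if
\begin{equation}\label{inteq}
u(t)=e^{i(t-t_0)\Delta}u(t_0)+i\int_{t_0}^te^{i(t-s)\Delta}F(u(s))\,ds\qquad(t,t_0\in I),
\end{equation}
where the integral is taken in $\hd$.

\subsection{Local well-posedness}
The arguments here are the usual ones; see \cite{cawe} and \cite[Chapter 4]{caze}.

\begin{prop}\label{lwp}
For each $A>0$ there is $\delta=\delta(A)>0$ with the following property. If $I$ is an interval, $t_0\in I$, and $f\in\hr$ satisfies
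$$
\|f\|_{\h}\le A,\qquad\|e^{i(t-t_0)\Delta}f\|_{S(I)}<\delta,
$$
then there is a solution $u\in W(I)$ with $u(t_0)=f$. The map $f\mapsto u$ is Lipschitz from the set of such data to $W(I)$. Moreover, on any interval $I$, two solutions in $C(I;\hr)$ which agree at one time are equal.
\end{prop}

\begin{proof}
Write $w=u-v$ and $U=|x|^{-\kappa}(|u|+|v|)$. As $p>2$,
$$
|\nabla(F(u)-F(v))|\les U^{p-1}\big(|\nabla w|+|x|^{-1}|w|\big)+U^{p-2}|x|^{-\kappa}|w||\nabla v|.
$$
The admissible pair $(2p,\rho)$ satisfies $\frac{p-1}\sigma+\frac1\rho=\frac56$. Hence H\"older's inequality and \eqref{embed} yield, on $I$,
\begin{equation}\label{nonlin}
\begin{aligned}
\|\nabla F(u)\|_{L_I^2L_x^{6/5}}&\les\|u\|_S^{p-1}\|u\|_W,\\
\|\nabla(F(u)-F(v))\|_{L_I^2L_x^{6/5}}&\les(\|u\|_S+\|v\|_S)^{p-2}(\|u\|_W+\|v\|_W)\|w\|_W.
\end{aligned}
\end{equation}
Let $C_0$ be such that $\|e^{it\Delta}f\|_{W(\mathbb R)}\le C_0\|f\|_{\h}$. By Lemma \ref{str}, when $\delta^{p-2}(1+A)$ is small, the right side of \eqref{inteq} with $f$ in place of $u(t_0)$ is a contraction of the closed set $\{\|u\|_W\le2C_0A,\ \|u\|_S\le2\delta\}\subset W(I)$. This gives existence and Lipschitz dependence.

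Now let $u,v\in C(I;\hr)$ be solutions with $u(t_0)=v(t_0)$. Then $|F(u)-F(v)|\les V|w|$, where $V=U^{p-1}\in C(I;L^{3/2})$ by Lemma \ref{hs}. So $F(u)-F(v)\in L_J^2L_x^{6/5}$ for compact intervals $J\ni t_0$, and $Z=\|w\|_{L_J^\infty L_x^2}+\|w\|_{L_J^2L_x^6}$ is finite by Lemma \ref{str}. Given $\ep>0$, we have $\|V-\min(V(t_0),K)\|_{L_J^\infty L_x^{3/2}}\le\ep$ for a large $K$ and all short $J$. Lemma \ref{str} then gives $Z\les(\ep+K|J|)Z$, and so $Z=0$ if $\ep$ and then $|J|$ are small. Thus the set of times at which $u=v$ is open as well as closed.
\end{proof}

\begin{rem}[maximal solution]\label{maximal}
The smallness hypothesis holds on short intervals, whose length can be taken uniform for data near a compact subset of $\hr$. Hence \eqref{maineq} has a unique maximal solution on an open interval $I^*$. For each compact interval $J\subset I^*$, finitely many applications of Proposition \ref{lwp} show that $u$ belongs to $W(J)$ and depends continuously on $\vp$ in that space.
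\end{rem}

\begin{rem}[scattering]\label{scattering}
If $u\in W([0,\infty))$, then $\nabla F(u)\in L^2_{[0,\infty)}L_x^{6/5}$ by \eqref{nonlin}. By \eqref{inteq} and Lemma \ref{str}, $e^{-it\Delta}u(t)$ is then Cauchy in $\hr$ as $t\to\infty$. Also $u\in L^{10}([0,\infty)\times\rt)$ by \eqref{embed}.
\end{rem}

\subsection{Energy and virial identities}
As in \cite{ozawa}, the Strichartz bounds justify the formal computations.

\begin{lem}\label{identities}
The energy $E_g(u(t))$ is constant on $I^*$. Let $\beta\in C_c^\infty([0,\infty))$ be real with $\beta(r)=r$ near $0$, and put $\gamma=\beta'+2\beta/r$ and $M(f)=\im\int\beta\bar f\partial_rf\,dx$. Then
\begin{equation}\label{lvirial}
\frac d{dt}M(u)=\int\Big[2\beta'|\nabla u|^2-\frac12(\Delta\gamma)|u|^2+\frac{2\beta\partial_rg-(p-1)\gamma g}{p+1}|u|^{p+1}\Big]dx.
\end{equation}
\end{lem}

\begin{proof}
Let $J\subset I^*$ be a compact interval and $u_n=e^{\Delta/n}u$. Then $u_n$ is smooth in $x$, $\partial_tu_n\in C(J;H^1)$, and $u_n\to u$ in $W(J)$. Moreover
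$$
i\partial_tu_n+\Delta u_n+F(u_n)=e_n:=F(u_n)-e^{\Delta/n}F(u).
$$
By \eqref{nonlin}, $\nabla F(u)\in L_J^2L_x^{6/5}$ and $\nabla e_n\to0$ in this space. By Sobolev's inequality, $F(u)\in L_J^2L_x^2$ and $e_n\to0$ in $L_J^2L_x^2$. Therefore
$$
\Big|\frac d{dt}E_g(u_n)\Big|=|\re\langle e_n,\partial_tu_n\rangle|\le\|\nabla e_n\|_{L^{6/5}}\|\nabla u\|_{L^6}+\|e_n\|_{L^2}\|F(u)\|_{L^2}
$$
tends to zero in $L^1(J)$, and the energy is conserved.

The operator $\Lambda=\beta\partial_r+\frac\gamma2$ is skew-symmetric and bounded from $\h$ to $L^2$, and $M(f)=\im\langle\Lambda f,f\rangle$. Hence
$$
\frac d{dt}M(u_n)=-2\re\langle\Lambda u_n,\Delta u_n+F(u_n)\rangle+2\re\langle\Lambda u_n,e_n\rangle.
$$
The last term tends to zero in $L^1(J)$. Integration by parts turns the first term into the right side of \eqref{lvirial} evaluated at $u_n$. That expression and $M$ are continuous on $\hr$, so we may integrate in time and let $n\to\infty$.
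\end{proof}

\section{Variational estimates}\label{sec-vari}

We assume $g_s>0$, since otherwise the equation is linear. By Lieb \cite[Theorem 4.3]{lieb}, $Q_b$ maximizes $\|f\|_{\h}^{-p-1}\int|x|^{-b}|f|^{p+1}dx$ over $\h\setminus\{0\}$. The equation for $Q_b$ gives $\int|x|^{-b}Q_b^{p+1}dx=\|Q_b\|_{\h}^2$. It follows that
\begin{equation}\label{sharp}
\int g|f|^{p+1}\,dx\le y(f)^{p_0}\|f\|_{\h}^2,\qquad y(f):=\gs\frac{\|f\|_{\h}^2}{\|Q_b\|_{\h}^2}.
\end{equation}
Part $(i)$ below is the energy trapping of \cite{km,chl}, and part $(ii)$ localizes the resulting coercivity to balls.

\begin{lem}[Energy trapping]\label{trapping}
Assume \eqref{var-con} and \eqref{e-cond}. There is $\bd>0$ such that for all $t\in I^*$ and $r>0$
\begin{align*}
&(i)\;\;y(u(t))^{p_0}\le1-\bd,\\
&(ii)\;\int_{|x|<r}\big(|\nabla u(t)|^2-g|u(t)|^{p+1}\big)dx\ge\frac{\bd}4\int_{|x|<r}\frac{|u(t)|^2}{|x|^2}\,dx-4\pi r|u(t,r)|^2.
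\end{align*}
\end{lem}

\begin{proof}
Let $\Phi(y)=\frac y2-\frac{y^{p_0+1}}{p+1}$. We have $E_g(Q_b)\le\frac{p_0+1-g_i}{p+1}\|Q_b\|_{\h}^2$. Thus \eqref{sharp}, energy conservation, \eqref{e-cond}, and \eqref{var-con} give
$$
\Phi(y(u(t)))\le\frac{\gs E_g(\vp)}{\|Q_b\|_{\h}^2}<\frac{\gs(p_0+1-g_i)}{p+1}\le\frac{p_0}{p+1}=\Phi(1).
$$
So the continuous function $y(u(t))$ avoids a fixed neighborhood of $1$. Since $y(\vp)<1$, we obtain $(i)$.

For $(ii)$, let $f=u(t)$ on $|x|\le r$ and $f=u(t,r)r/|x|$ on $|x|>r$. Then $\int_{|x|>r}|\nabla f|^2dx=4\pi r|u(t,r)|^2$, and hence $y(f)\le y(u(t))$ by \eqref{radial}. By $g\ge0$, \eqref{sharp}, and $(i)$,
$$
\int_{|x|<r}\big(|\nabla u|^2-g|u|^{p+1}\big)dx+4\pi r|u(t,r)|^2\ge\|f\|_{\h}^2-\int g|f|^{p+1}dx\ge\bd\|f\|_{\h}^2.
$$
Hardy's inequality for $f$ finishes the proof.
\end{proof}

\section{Decay in time average}\label{sec-decay}

Let $u$ be a maximal solution, let $T=\sup I^*$, and suppose that
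\begin{equation}\label{bounded}
\|u(t)\|_{\h}\le A\qquad(0\le t<T).
\end{equation}
Under the hypotheses of Theorem \ref{mainresult} this holds by Lemma \ref{trapping}. The equation and \eqref{lip} give $\|u_t\|_{\hd}\les1$, so
\begin{equation}\label{time-lip}
\|u(t)-u(s)\|_{\hd}\les|t-s|.
\end{equation}
We define a function $u^*$ and intervals $I_\tau$ of length $\tau$ as follows.
\begin{itemize}
\item If $T=\infty$, put $u^*=0$ and $I_\tau=[0,\tau)$. Limits in $\tau$ are taken as $\tau\to\infty$.
\item If $T<\infty$, then $u(t)-\vp$ converges in $\hd$ as $t\to T$ by \eqref{time-lip}. In view of \eqref{bounded}, $u(t)$ has a weak limit $u^*\in\hr$ with $\|u^*\|_{\h}\le A$, and $u(t)-u^*\to0$ in $\hd$, hence in $L^2$. Put $I_\tau=[T-\tau,T)$. Limits in $\tau$ are taken as $\tau\to0$.
\end{itemize}
In both cases the function
$$
H(t):=\||x|^{-1}(u(t)-u^*)\|_{L^2}
$$
is continuous and bounded on $[0,T)$.

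\begin{prop}\label{decay}
Under the hypotheses of Theorem \ref{mainresult},
\begin{equation}\label{mean}
\lim_\tau\frac1\tau\int_{I_\tau}H(t)^2\,dt=0.
\end{equation}
\end{prop}

We first treat the region $|x|\gtrsim\sqrt\tau$, where only \eqref{bounded} is needed.

\begin{lem}\label{exterior}
For every $\ep>0$,
$$
\lim_\tau\;\sup_{t\in I_\tau}\int_{|x|>\ep\sqrt\tau}\frac{|u(t)-u^*|^2}{|x|^2}\,dx=0.
$$
\end{lem}

\begin{proof}
Let $\psi=\vp$ if $T=\infty$, and $\psi=u^*$ if $T<\infty$. Then $u-\psi$ is continuous in $\h$ and $C^1$ in $\hd$. So $m(t)=\|u(t)-\psi\|_{L^2}^2$ is $C^1$, with $m'=2\re\langle u_t,u-\psi\rangle$. Since $\langle u_t,u\rangle=i\int(g|u|^{p+1}-|\nabla u|^2)dx$ is purely imaginary,
\begin{equation}\label{mass}
m'(t)=-2\re\langle u_t,\psi\rangle=2\im\langle\Delta u+F(u),\psi\rangle.
\end{equation}
We claim that $\sup_{I_\tau}m=o(\tau)$.

\emph{Case $T=\infty$.} Integrating \eqref{mass} and using \eqref{bounded} and \eqref{time-lip}, we find for every $h\in C_c^\infty(\rt)$ that
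$$
m(t)=-2\re\langle u(t)-\vp,\vp\rangle\les\|h\|_{L^{6/5}}+t\|\vp-h\|_{\h}.
$$
The claim follows because $C_c^\infty$ is dense in $\h$.

\emph{Case $T<\infty$.} As $t\to T$, weak convergence gives $\langle\Delta u(t),u^*\rangle\to\langle\Delta u^*,u^*\rangle$. By \eqref{lip} and Hardy's inequality, for every $r>0$,
$$
|\langle F(u(t))-F(u^*),u^*\rangle|\les\||x|^{-1}u^*\|_{L^2(|x|<r)}+r^{-1}m(t)^{1/2}.
$$
Since $m(t)\to0$ and $r$ is arbitrary, the left side tends to zero. Thus $m'(t)\to2\im\langle\Delta u^*+F(u^*),u^*\rangle=0$. Hence $m(t)=o(T-t)$, which is the claim.

In both cases it follows that
$$
\sup_{t\in I_\tau}\int_{|x|>\ep\sqrt\tau}\frac{|u(t)-\psi|^2}{|x|^2}\,dx\le\frac{\sup_{I_\tau}m}{\ep^2\tau}\to0.
$$
This is the assertion if $T<\infty$. If $T=\infty$, we use in addition that $\int_{|x|>\ep\sqrt\tau}|x|^{-2}|\vp|^2dx\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
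Fix $0<\ep<1$, and put $L=\sqrt\tau$ and $R=\ep L$. The constants below do not depend on $\ep$ or $\tau$. Either $u^*=0$ or $L\to0$, so
\begin{equation}\label{ustar}
\lim_\tau\int_{|x|<3L}\frac{|u^*|^2}{|x|^2}\,dx=0.
\end{equation}
Together with Lemma \ref{exterior}, this shows that
$$
\mathcal E(t):=\int_{R<|x|<3L}\frac{|u(t)|^2}{|x|^2}\,dx\qquad\mbox{satisfies}\qquad\lim_\tau\,\sup_{I_\tau}\mathcal E=0.
$$

We apply Lemma \ref{identities} with
$$
\beta(r)=\chi(r/L)\int_0^r\chi(s/R)\,ds.
$$
This weight equals $r$ for $r\le2R$, vanishes for $r\ge3L$, and satisfies
$$
0\le\beta\le3R,\qquad\beta'\ge-C\ep,\qquad|\beta^{(j)}(r)|\les r^{1-j}\quad(0\le j\le3).
$$
In particular $|\gamma|\les1$, $|\Delta\gamma|\les r^{-2}$, and
\begin{equation}\label{m-bound}
|M(u)|\le9RL\||x|^{-1}u\|_{L^2}\|u\|_{\h}\les\ep\tau.
\end{equation}

For each $t$, let $r_t$ be a minimum point of $|u(t,\cdot)|$ on $[R,2R]$. Then $4\pi r_t|u(t,r_t)|^2\le2\mathcal E(t)$. On $|x|<r_t$ we have $\beta=r$ and $\gamma=3$. By \eqref{rig-con} and the identity $2b+3(p-1)=2(p+1)$, the integrand of \eqref{lvirial} is at least $2(|\nabla u|^2-g|u|^{p+1})$ there. On $r_t<|x|<3L$ it is at least $-C\ep|\nabla u|^2-C|x|^{-2}|u|^2$, by \eqref{scaling} and \eqref{point}. Hence Lemma \ref{trapping} $(ii)$ with $r=r_t$ gives
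$$
\frac d{dt}M(u)\ge\frac{\bd}2\int_{|x|<R}\frac{|u|^2}{|x|^2}\,dx-C\ep-C\mathcal E(t).
$$
Integrating over $I_\tau$ and using \eqref{m-bound}, we obtain
$$
\limsup_\tau\frac1\tau\int_{I_\tau}\int_{|x|<R}\frac{|u|^2}{|x|^2}\,dx\,dt\les\frac{\ep}{\bd}.
$$
By \eqref{ustar} the same holds with $u-u^*$ in place of $u$. By Lemma \ref{exterior} the region $|x|>R$ contributes nothing to the limit in \eqref{mean}. Since $\ep$ is arbitrary, \eqref{mean} follows.
\end{proof}

\section{Scattering: Proof of Theorem \ref{mainresult}}\label{sec-scat}

It remains to prove the following criterion, in which the conditions \eqref{var-con}, \eqref{rig-con}, and \eqref{e-cond} play no role.

\begin{prop}[Scattering criterion]\label{criterion}
If a maximal radial solution $u$ satisfies \eqref{bounded} and \eqref{mean}, then $T=\infty$ and $u\in W([0,\infty))$.
\end{prop}

We need a decay estimate for the free evolution of the nonlinearity which is integrable for large times.

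\begin{lem}\label{disp}
If $f\in\hr$ and $\|f\|_{\h}\le A$, then
$$
r^{1/2}\big|[e^{it\Delta}F(f)](r)\big|\les r^{2/5}t^{-6/5}\qquad(r,t>0).
$$
\end{lem}

\begin{proof}
For $\lambda>0$ let $F_1=\chi(|x|/\lambda)F(f)$ and $F_2=F(f)-F_1$. By \eqref{point}, $\|F_1\|_{L^1}\les\lambda^{1/2}$ and $|\nabla F_2|\les\lambda^{-2}(|\nabla f|+|x|^{-1}|f|)$, so that $\|F_2\|_{\h}\les\lambda^{-2}$. We apply the dispersive estimate to $e^{it\Delta}F_1$, and the first inequality of \eqref{radial} to $e^{it\Delta}F_2$. This gives
$$
r^{1/2}\big|[e^{it\Delta}F(f)](r)\big|\les r^{1/2}t^{-3/2}\lambda^{1/2}+\lambda^{-2}.
$$
Take $\lambda=t^{3/5}r^{-1/5}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $0<\eta<1$. The constants below depend only on $b$, $g$, and $A$.

\smallskip
\emph{Step 1: Choice of the time $t_0$.} Put
$$
G(t)=\int_0^tH(s)\,ds-\eta t,\qquad\Psi=(-\Delta)^{-1}F(u^*)\in\hr.
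$$
There is $a\in[0,T)$ such that
\begin{equation}\label{choice-a}
G(t)>\lim_{s\to T}G(s)\quad(a\le t<T),\qquad\|e^{is\Delta}\Psi-\Psi\|_{\h}\le\eta\quad(0\le s<T-a).
\end{equation}
Indeed, $\int_{I_\tau}H\,dt=o(\tau)$ by \eqref{mean} and the Cauchy--Schwarz inequality. If $T=\infty$, then $G\to-\infty$ and $\Psi=0$, and we take $a=0$. If $T<\infty$, then $G(t)-G(T)=(\eta-o(1))(T-t)$, and any $a$ close enough to $T$ will do.

By Lemma \ref{str} and dominated convergence, there is $t_1\in(a,T)$ with
\begin{equation}\label{free}
\|e^{i(t-a)\Delta}u(a)\|_{S([t_1,T))}\le\eta.
\end{equation}
By \eqref{choice-a} there is $t_2\in(t_1,T)$ with $G(t_2)<\min_{[a,t_1]}G$. Let $t_0$ be a minimum point of $G$ on $[a,t_2]$. Then $t_0>t_1$, and the inequality $G(t_0)\le G(c)$ reads
\begin{equation}\label{good}
\int_c^{t_0}H(s)\,ds\le\eta(t_0-c)\qquad\mbox{for all}\;\;c\in[a,t_0].
\end{equation}

\smallskip
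\emph{Step 2: A pointwise bound.} By \eqref{inteq},
$$
D(t):=e^{i(t-t_0)\Delta}u(t_0)-e^{i(t-a)\Delta}u(a)=i\int_a^{t_0}e^{i(t-s)\Delta}F(u(s))\,ds.
$$
We claim that
\begin{equation}\label{key}
r^{1/2}|D(t,r)|\les\eta^{1/9}\qquad\mbox{for all}\;\;t\ge t_0,\;r>0.
\end{equation}
Fix such $t$ and $r$. Let $K=\eta^{-5/9}$ and $c=\max(a,t_0-Kr^2)$, and write $D(t)=D_1+D_2+D_3$ with
\begin{gather*}
D_1=i\int_a^ce^{i(t-s)\Delta}F(u(s))\,ds,\qquad D_2=i\int_c^{t_0}e^{i(t-s)\Delta}F(u^*)\,ds,\\
D_3=i\int_c^{t_0}e^{i(t-s)\Delta}\big[F(u(s))-F(u^*)\big]ds.
\end{gather*}
By \eqref{inteq}, both $D_1$ and $D_2+D_3$ lie in $\hr$ and have norm at most $2A$.

If $c=a$, then $D_1=0$. Otherwise $t-c\ge Kr^2$, and Lemma \ref{disp} gives
$$
r^{1/2}|D_1(r)|\les r^{2/5}\int_{Kr^2}^\infty s^{-6/5}\,ds\les K^{-1/5}=\eta^{1/9}.
$$
(With $c$ fixed, integrating the lemma bounds $D_1$ almost everywhere, and hence at the radius $r$ by continuity.)

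Since $\partial_se^{i(t-s)\Delta}\Psi=ie^{i(t-s)\Delta}F(u^*)$, we have $D_2=e^{i(t-t_0)\Delta}\Psi-e^{i(t-c)\Delta}\Psi$. So \eqref{radial} and \eqref{choice-a} give
$$
r^{1/2}|D_2(r)|\le\|D_2\|_{\h}\le\eta.
$$

It follows that $\|D_3\|_{\h}\le2A+1$. On the other hand, by \eqref{lip} and \eqref{good},
$$
\|D_3\|_{\hd}\les\int_c^{t_0}H(s)\,ds\le\eta Kr^2.
$$
Hence $\|D_3\|_{L^2}\les(\eta K)^{1/2}r$, and the second inequality of \eqref{radial} yields
$$
r^{1/2}|D_3(r)|\les(\eta K)^{1/4}=\eta^{1/9}.
$$
This proves \eqref{key}.

\smallskip
\emph{Step 3: Conclusion.} As $D$ is a free solution, Lemma \ref{str} gives $\|D\|_{W(\mathbb R)}\les1$. From \eqref{free}, \eqref{key}, and \eqref{interp} we get
$$
\|e^{i(t-t_0)\Delta}u(t_0)\|_{S([t_0,T))}\le\eta+C\eta^{(1-\theta)/9}<\delta(A),
$$
provided that $\eta$ was chosen small enough in terms of $b$, $g$, and $A$. If $T$ were finite, this strict inequality would persist on $[t_0,T')$ for some $T'>T$, and Proposition \ref{lwp} would extend $u$ beyond $T$. Therefore $T=\infty$, and Proposition \ref{lwp} gives $u\in W([t_0,\infty))$. Finally, $u\in W([0,t_0])$ by Remark \ref{maximal}.
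\end{proof}

\begin{proof}[Proof of Theorem \ref{mainresult}]
The maximal solution satisfies \eqref{bounded} by Lemma \ref{trapping}, and \eqref{mean} by Proposition \ref{decay}. By Proposition \ref{criterion} it exists for all $t\ge0$ and lies in $W([0,\infty))$. The same applies to the solution $\bar u(-t)$, whose datum $\bar\vp$ also satisfies \eqref{e-cond}. Uniqueness and continuous dependence were shown in Proposition \ref{lwp} and Remark \ref{maximal}. Remark \ref{scattering} gives $u\in L^{10}(\mathbb R^{1+3})$ and scattering in both time directions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bour} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. 12 (1999), 145--171.

\bibitem{cam} L. Campos, \emph{Scattering of radial solutions to the inhomogeneous nonlinear Schr\"odinger equation}, arXiv:1905.02663.

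\bibitem{cc} L. Campos and M. Cardoso, \emph{A virial-Morawetz approach to scattering for the non-radial inhomogeneous NLS}, arXiv:2104.11266.

\bibitem{caze} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{cawe} T. Cazenave and F. B. Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. 14 (1990), 807--836.

\bibitem{chl} Y. Cho, S. Hong, and K. Lee, \emph{On the global well-posedness of focusing energy-critical inhomogeneous NLS}, J. Evol. Equ. 20 (2020), 1349--1380; arXiv:1905.10063.

\bibitem{cl} Y. Cho and K. Lee, \emph{On the focusing energy-critical inhomogeneous NLS: weighted space approach}, arXiv:2002.12355.

\bibitem{dm} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the 3d radial focusing cubic NLS}, Proc. Amer. Math. Soc. 145 (2017), 4859--4867.

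\bibitem{dkm} T. Duyckaerts, C. Kenig, and F. Merle, \emph{Universality of blow-up profile for small radial type II blow-up solutions of the energy-critical wave equation}, J. Eur. Math. Soc. 13 (2011), 533--599.

\bibitem{gms} T. Gou, M. Majdoub, and T. Saanouni, \emph{Radial 3D focusing energy critical INLS equations with defocusing perturbation: ground states, scattering, and blow-up}, arXiv:2408.14161.

\bibitem{gm} C. M. Guzm\'an and J. Murphy, \emph{Scattering for the non-radial energy-critical inhomogeneous NLS}, arXiv:2101.04813.

\bibitem{gx} C. M. Guzm\'an and C. Xu, \emph{Dynamics of the non-radial energy-critical inhomogeneous NLS}, arXiv:2406.07535.

\bibitem{jk} H. Jia and C. Kenig, \emph{Asymptotic decomposition for semilinear wave and equivariant wave map equations}, Amer. J. Math. 139 (2017), 1521--1603.

\bibitem{kt} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

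\bibitem{km} C. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006), 645--675.

\bibitem{lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{mmyzz} Z. Ma, C. Miao, K. Yang, X. Zhang, and J. Zheng, \emph{Threshold and below-threshold dynamics for the energy-critical NLS: the higher-kinetic-energy regime}, arXiv:2610.22447.

\bibitem{mr} F. Merle and P. Rapha\"el, \emph{Blow up of the critical norm for some radial $L^2$ super critical nonlinear Schr\"odinger equations}, Amer. J. Math. 130 (2008), 945--978.

\bibitem{mur} J. Murphy, \emph{A simple proof of scattering for the intercritical inhomogeneous NLS}, arXiv:2101.04811.

\bibitem{ot} T. Ogawa and Y. Tsutsumi, \emph{Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation}, J. Differential Equations 92 (1991), 317--330.

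\bibitem{ozawa} T. Ozawa, \emph{Remarks on proofs of conservation laws for nonlinear Schr\"odinger equations}, Calc. Var. Partial Differential Equations 25 (2006), 403--408.

\bibitem{park1} D. Park, \emph{Global well-posedness and scattering of the defocusing energy-critical inhomogeneous nonlinear Schr\"odinger equation with radial data}, arXiv:2307.07204.

\bibitem{park2} D. Park, \emph{Global well-posedness and scattering for the focusing energy-critical inhomogeneous nonlinear Schr\"odinger equation with non-radial data}, arXiv:2410.12321.

\bibitem{riesz} F. Riesz, \emph{Sur un th\'eor\`eme de maximum de MM. Hardy et Littlewood}, J. London Math. Soc. 7 (1932), 10--13.

\bibitem{stra} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977), 149--162.

\bibitem{sz} Q. Su and Z. Zhao, \emph{Scattering below the ground state for the three-dimensional focusing energy-critical NLS}, arXiv:2609.30228.

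\bibitem{tao1} T. Tao, \emph{On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation}, Dyn. Partial Differ. Equ. 1 (2004), 1--48.

\bibitem{tao2} T. Tao, \emph{Global well-posedness and scattering for the higher-dimensional energy-critical nonlinear Schr\"odinger equation for radial data}, New York J. Math. 11 (2005), 57--80.

\bibitem{xz} C. Xu and T. Zhao, \emph{A new proof of scattering theory for the 3D radial NLS with combined terms}, arXiv:1811.09768.

\end{thebibliography}

\end{document}
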